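\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}
\newcommand{\heading}[1]{\medskip\begin{center}{\bf #1}\end{center}}

\begin{document}

\title[Approximation with no critical points on Banach spaces]
{Approximation by smooth mappings with no critical points on all
Banach spaces with smooth partitions of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an infinite-dimensional Banach space with $C^k$ partitions
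of unity, $1\leq k\leq\infty$, and let $F$ be a quotient of $E$. We
show that every continuous mapping from an open subset of $E$ into $F$
can be approximated, in the fine topology, by $C^k$ mappings whose
derivative is surjective at every point. All three assumptions are
necessary, so this determines the pairs $(E,F)$ for which the
approximate Morse-Sard theorem of Azagra and Cepedello Boiso holds.
For $F=E$ the approximations can be taken to be local diffeomorphisms.
A continuous mapping from a manifold modelled on $E$ into any Banach
manifold has approximations with no critical points exactly when it is
covered by a fibrewise surjective map of tangent bundles. Finally,
using recent results of Wang, we obtain real-analytic approximations
with no critical points whenever $E$ has a separating polynomial.
\end{abstract}

\maketitle

\section[Introduction]{Introduction and main results}

A point $x$ is {\em critical} for a differentiable mapping $g$ if the
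derivative $Dg(x)$ is not surjective. By the Morse-Sard theorem
\cite{Sard}, the critical values of a sufficiently smooth mapping
between finite-dimensional manifolds form a null set. In infinite
dimensions there is a substitute for Fredholm mappings, due to Smale
\cite{Smale}, but Kupka \cite{Kupka} showed that the theorem fails
already for $C^\infty$ functions on $\ell_2$. This led Eells and
McAlpin \cite{EM} to ask only that a continuous mapping be {\em close}
to a smooth one with few critical values.

Azagra and Cepedello Boiso \cite{AC} discovered that one can do away
with critical points altogether. They proved that every continuous
mapping from an open subset of $\ell_2$ into $\R^m$ can be approximated,
within any continuous positive error function, by $C^\infty$ mappings
with no critical points.

Their theorem has been extended several times. H\'ajek and Johanis
\cite{HJ} treated real functions on separable spaces which contain
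$c_0$ and have a $C^k$ bump function. Azagra and Jim\'enez-Sevilla
\cite{AJ} showed that, for real functions on a separable
infinite-dimensional space $E$, the $C^1$ statement holds if and only
if $E^*$ is separable, and they gave sufficient conditions for higher
smoothness. Azagra, Dobrowolski and Garc\'{\i}a-Bravo \cite{ADG}
reached infinite-dimensional targets. They allow any quotient of $E$ as
the target when $E$ is $c_0$, $\ell_p$ or $L^p$ ($1<p<\infty$) and, in
class $C^1$, when $E$ is separable, reflexive and isomorphic to
$E\oplus E$; they also treat certain spaces with unconditional bases.
Azagra, Garc\'{\i}a-Bravo and Jim\'enez-Sevilla \cite{AGJ} obtained
such results for some classes of nonseparable spaces. Most recently,
Wang \cite{Wang} proved $C^1$-fine real-analytic approximation
theorems, assuming an unconditional structure on the domain or on the
target, and gave applications to approximation with surjective
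derivatives.

Apart from the characterization in \cite{AJ}, these are sufficient
conditions, and they ask for more than smoothness of $E$: a rotund
norm, a basis, a particular subspace or a decomposition. We will show
that no such structure is needed, and that separability is not needed
either.

All spaces are real, and $k\in\{1,2,\dots,\infty\}$. A Banach space
{\em has $C^k$ partitions of unity} if each of its open covers has a
subordinate locally finite partition of unity made of $C^k$ functions.

\begin{thm}\label{main}
Let $E$ be an infinite-dimensional Banach space with $C^k$ partitions
of unity, and let $T$ be a bounded linear operator from $E$ onto a
Banach space $F$. Let $U\subseteq E$ be open, and let $f:U\to F$ and
$\eps:U\to(0,\infty)$ be continuous. Then there is a $C^k$ mapping
$g:U\to F$ such that, for all $x\in U$,
$$\|f(x)-g(x)\|\leq\eps(x)\quad\text{and}\quad Dg(x)\text{ is surjective}.$$
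If $T$ has a bounded linear right inverse, or is an isomorphism, then
$g$ can be chosen so that every $Dg(x)$ has the same property.
\end{thm}

In particular, every continuous mapping $U\to E$ can be approximated by
$C^k$ local diffeomorphisms. The theorem applies to every
infinite-dimensional separable (or weakly compactly generated) space
with a $C^k$ bump function, and with $k=1$ to every
infinite-dimensional reflexive space; see \cite[Section VIII.3]{DGZ}.
It applies to Haydon's spaces with smooth partitions of unity and no
smooth norm \cite{Haydon}. It also covers the case in which $k=1$ and
$E=F$ is the Argyros-Haydon space \cite{AH}. There every surjective
operator is invertible, so the derivative has no spare directions at
all. In fact the hypotheses cannot be weakened.

\begin{cor}\label{characterization}
For Banach spaces $E$ and $F\neq\{0\}$ the following are equivalent.
\begin{itemize}
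\item[(a)] Every continuous mapping $E\to F$ is a uniform limit of
$C^k$ mappings with no critical points.
\item[(b)] $E$ is infinite-dimensional, $E$ has $C^k$ partitions of
unity, and $F$ is isomorphic to a quotient of $E$.
\end{itemize}
\end{cor}
\begin{proof}
Theorem \ref{main} shows that (b) implies (a). If (a) holds, any
derivative of an approximating mapping is a surjection $E\to F$. Fix
$y\in F$ and $y^*\in F^*$ with $y^*(y)=1$. By approximating
$\varphi(\cdot)y$ and composing with $y^*$, we see that every continuous
$\varphi:E\to\R$ is a uniform limit of $C^k$ functions with no critical
points. Hence $E$ has $C^k$ partitions of unity
\cite[Theorem VIII.3.2]{DGZ}. If $E$ were finite-dimensional, a smooth
function uniformly close to the norm would attain its minimum, and so
would have a critical point.
\end{proof}

On manifolds the tangent bundles give an obvious obstruction, and it
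turns out to be the only one. Our manifolds are metrizable and have no
boundary. A field of operators is called continuous if, read in charts,
it is continuous for the operator norm.

\begin{thm}\label{manifolds}
Let $E$ be as in Theorem \ref{main} and let $F$ be any Banach space.
Let $M$ and $N$ be $C^k$ manifolds modelled on $E$ and $F$, and let $d$
be a metric defining the topology of $N$. For a continuous $f:M\to N$
the following are equivalent.
\begin{itemize}
\item[(a)] For every continuous $\eps:M\to(0,\infty)$ there is a $C^k$
mapping $g:M\to N$ with no critical points such that
$d(f(x),g(x))\leq\eps(x)$ on $M$.
\item[(b)] $f$ is homotopic to a $C^1$ mapping with no critical points.
\item[(c)] There is a continuous field of surjective operators
$L(x):T_xM\to T_{f(x)}N$.
\end{itemize}
\end{thm}

This is an analogue of Phillips' submersion theorem for open manifolds
\cite{Phillips}, with the difference that the approximation statement
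(a) is false in finite dimensions. Condition (c) is often automatic.

\begin{cor}\label{automatic}
Statement {\rm (a)} of Theorem \ref{manifolds} holds for every
continuous $f:M\to N$ if $N$ is finite-dimensional. It also holds for
every $f$ if $E$ and $F$ are Hilbert spaces and the Hilbert dimension
of $F$ does not exceed that of $E$.
\end{cor}
\begin{proof}
A locally trivial bundle with contractible fibre over a paracompact
space has a section \cite{Dold}. If $\dim N=m<\infty$, the surjections
$T_xM\to T_{f(x)}N$ form a bundle whose fibre is the open set of
linearly independent $m$-tuples in $E^*$. A map from a sphere into this
set is homotopic to a piecewise affine one, whose entries lie in a
finite-dimensional subspace of $E^*$. It can then be contracted along
segments to an $m$-tuple which is independent modulo that subspace. So
the fibre has trivial homotopy groups, and it is contractible by
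\cite{Palais}. If $E$ and $F$ are infinite-dimensional Hilbert spaces,
their general linear groups are contractible \cite{Kuiper, Illusie}.
Then $TM$ and $f^*TN$ are trivial, and any surjection $E\to F$ gives
(c).
\end{proof}

The geometric applications in \cite{AC} now extend, with the same
proofs, to all these manifolds.

\begin{cor}
Let $M$ be as in Theorem \ref{manifolds}. If $C_1,C_2\subseteq M$ are
closed and disjoint, some $C^k$ function with no critical points is
negative on $C_1$ and positive on $C_2$, so that its zero set is a
$C^k$ hypersurface separating them. If $U\subseteq M$ is open, some
continuous function $M\to[0,\infty)$ is positive exactly on $U$, and is
$C^k$ with no critical points there.
\end{cor}
\begin{proof}
Use Corollary \ref{automatic} with $N=\R$. For the first claim,
approximate within $1/2$ a continuous function equal to $-1$ on $C_1$
and to $1$ on $C_2$. For the second, put
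$\eps=\min\{1,\dist(\cdot,M\setminus U)\}$, approximate $2\eps$ within
$\eps$ on $U$, and extend by zero.
\end{proof}

Our last result concerns analytic mappings. A {\em separating
polynomial} on $E$ is a continuous real polynomial $p$ with $p(0)=0$
and $\inf_{\|x\|=1}|p(x)|>0$.

\begin{thm}\label{analytic}
If $E$ is an infinite-dimensional Banach space with a separating
polynomial, then Theorem \ref{main} holds with $g$ real-analytic.
\end{thm}

The proof of Theorem \ref{analytic} uses two results of the preprint
\cite{Wang}, which are stated where they are needed. Nothing else in
the paper depends on them.

\section[Proofs]{Proof of the main results}

As in \cite{AC} and \cite{ADG}, we first construct an approximation
which is good outside a closed set $Z$, and then compose it with a
diffeomorphism, close to the identity, whose range misses $Z$. Unlike
those papers, we do not try to describe $Z$. We only arrange that it
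miss a fixed sequence of subspaces of codimension four, and we show
that this is enough to avoid it.

The plan of solving a differential relation near a thin set and then
compressing the domain into a neighborhood of that set comes from the
work of Phillips and Gromov on open manifolds \cite{Phillips, Gromov}.
Near one subspace we use convex integration, by means of a variant of
Nash's spirals \cite{Nash} in which the frequency is an arbitrary
smooth function. The compression uses a filtration by
finite-dimensional subspaces, a device familiar from the theory of
separable Banach manifolds \cite{EE}. We carry it out simultaneously in
all the cosets of one separable subspace.

From now on $E$ is as in Theorem \ref{main}, $F\neq\{0\}$ is a Banach
space, and $G$ is an open subset of $E$. Closed subsets of $G$ and
supports are understood relative to $G$, and ``near $A$'' means ``on an
open set containing $A$''. The letters $\eps$ and $\eta$ denote
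continuous positive functions. For a vector $u$ and a functional $\pi$
we write $u\otimes\pi$ for the operator $z\mapsto\pi(z)u$.

The set $G$ has $C^k$ partitions of unity too. Indeed, put $\theta_0=0$
and take $C^k$ functions $\theta_n:E\to[0,1]$ equal to $1$ where
$\dist(\cdot,E\setminus G)\geq1/n$ and to $0$ where this distance is at
most $1/(n+1)$. Given an open cover of $G$, multiply each
$\theta_n-\theta_{n-1}$ by a partition of unity on $E$ subordinate to
that cover together with $E\setminus\supp(\theta_n-\theta_{n-1})$. The
following is an immediate consequence.

\begin{fact}\label{patch}
For each $x\in G$ let $\mathcal K(x)$ be a convex subset of a Banach
space $X$. Suppose that every point of $G$ has a neighborhood on which
these sets have a common element. Then there are a locally finite $C^k$
partition of unity $(\chi_\alpha)$ and vectors $b_\alpha\in X$ such
that $\sum_\alpha\chi_\alpha(x)b_\alpha\in\mathcal K(x)$ for all
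$x\in G$. With continuous $\chi_\alpha$, the same holds on any
metrizable space.
\end{fact}

All our smooth cutoff functions (which take values in $[0,1]$), smooth
majorants, and smooth approximations of continuous mappings are
obtained from this fact. We also use Stone's theorem in the following
form: every open cover of a metrizable space has a locally finite open
refinement which splits into countably many families of pairwise
disjoint sets \cite[Theorem 4.4.1]{Engelking}.

Let $\cR\subseteq\cL(E,F)$ be one of three sets: the surjections, the
operators with a bounded linear right inverse, or the isomorphisms. In
each case $\cR$ is open, consists of surjections, and contains $LS$
whenever $L\in\cR$ and $S$ is an automorphism of $E$. For $L\in\cR$ put
$$\delta(L)=\dist\bigl(L,\cL(E,F)\setminus\cR\bigr)>0.$$
Following \cite{Gromov}, a {\em formal solution} on $G$ is a pair
$(f,L)$ of continuous mappings $f:G\to F$ and $L:G\to\cR$. It is {\em
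holonomic} on an open set if $f$ is $C^k$ and $Df=L$ there. Here are
the two halves of the argument.

\begin{prop}\label{flat}
Let $H\subset E$ be a closed subspace of codimension four. Let
$K\subseteq G\cap H$ be closed, let $W\subseteq G$ be open, and let
$(f,L)$ be a formal solution on $G$ which is holonomic near
$K\setminus W$. For every $\eps$ there is a formal solution $(g,L')$ on
$G$ which is holonomic near $K$, satisfies $\|g-f\|\leq\eps$, and
agrees with $(f,L)$ outside a closed subset of $G$ contained in $W$.
\end{prop}

\begin{thm}\label{avoid}
There are closed subspaces $H_1,H_2,\dots$ of codimension four in $E$
with the following property. Let $G\subseteq E$ be open, let
$Z\subseteq G$ be closed and disjoint from every $H_j$, and let $O$ be
open with $Z\subseteq O\subseteq G$. For every $\eta$ there is a $C^k$
diffeomorphism $h$ from $G$ onto an open subset of $G\setminus Z$ which
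is the identity near $G\setminus O$ and satisfies
$\|h(x)-x\|\leq\eta(x)$ on $G$.
\end{thm}

Theorem \ref{avoid} takes the place of the extraction theorems of West
\cite{West} and of \cite{ADG}. It does not assert that $h$ is onto
$G\setminus Z$, which we will not need. Postponing the proofs of these
two results, we deduce a relative form of the main theorem.

\begin{thm}\label{relative}
Let $C\subseteq G$ be closed, let $O\subseteq G$ be open, and let
$(f,L)$ be a formal solution on $G$ which is holonomic near
$C\setminus O$. For every $\eps$ there is a formal solution $(g,L')$ on
$G$ which is holonomic near $C$, agrees with $(f,L)$ on $G\setminus O$,
and satisfies $\|g-f\|\leq\eps$.
\end{thm}
\begin{proof}
Let $V\supseteq C\setminus O$ be an open set on which $(f,L)$ is
holonomic. Choose a closed set $C'\subseteq V\cup O$ whose interior
contains $C$. Put $A_0=C'\setminus O$ and $(f_0,L_0)=(f,L)$.

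Suppose that $(f_{j-1},L_{j-1})$ is holonomic near a closed set
$A_{j-1}\supseteq A_0$. Set
$$K_j=C'\cap H_j,\qquad
W_j=\{x\in O\setminus A_{j-1}:\dist(x,C')<1/j\}.$$
Since $K_j\setminus W_j\subseteq A_{j-1}$, Proposition \ref{flat} gives
a formal solution $(f_j,L_j)$ which is holonomic near $K_j$, agrees
with $(f_{j-1},L_{j-1})$ near $G\setminus W_j$, and satisfies
$\|f_j-f_{j-1}\|\leq2^{-j-1}\eps$. It is therefore holonomic near some
closed set $A_j$ whose interior contains $A_{j-1}\cup K_j$.

The set $A=\bigcup_jA_j$ is open. Thus $Z=C'\setminus A$ is closed, is
contained in $O$, and misses every $H_j$. By the definition of $W_j$,
the sequence $(f_j,L_j)$ is eventually constant on a neighborhood of
each point of $A$, and of each point of $G\setminus C'$. Its limit
$(f_\infty,L_\infty)$ is a formal solution on $G\setminus Z$. It is
holonomic on $A$, agrees with $(f,L)$ on $G\setminus O$, and satisfies
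$\|f_\infty-f\|\leq\eps/2$.

By Fact \ref{patch} there is an $\eta$ such that, whenever $x,y\in G$
and $\|y-x\|\leq\eta(x)$, we have
$$\eps(y)/2+\|f(y)-f(x)\|\leq\eps(x),\qquad\text{and}\qquad
y\in C'\ \text{ if }x\in C.$$
Take $h$ from Theorem \ref{avoid} and define
$$g(x)=f_\infty(h(x)),\qquad L'(x)=L_\infty(h(x))\,Dh(x).$$
This is a formal solution on $G$ with $\|g-f\|\leq\eps$, and it agrees
with $(f,L)$ on $G\setminus O$. By the chain rule it is holonomic on
$h^{-1}(A)$. This set contains $C$, because
$h(C)\subseteq C'\setminus Z\subseteq A$.
\end{proof}

\heading{Proof of Theorems \ref{main} and \ref{manifolds}}

Theorem \ref{main} is the case $C=O=G=U$, $L\equiv T$ of Theorem
\ref{relative}.

We turn to Theorem \ref{manifolds}. The manifold $N$ is an absolute
neighborhood retract \cite{Palais}. Hence it has an open cover such
that any two mappings into $N$ which are close with respect to this
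cover are homotopic \cite[Chapter IV]{Hu}. This shows that (a) implies
(b). The pullbacks of $TN$ by homotopic mappings on the paracompact
space $M$ are isomorphic, so (b) implies (c).

Assume (c), and let $\cR$ be the set of surjections. Formal solutions
and holonomy make sense on manifolds, since they are preserved by
changes of charts. By Stone's theorem there is a locally finite open
cover $(G_\alpha)_{\alpha\in\Gamma}$ of $M$, where $\Gamma$ is the
disjoint union of sets $\Gamma_1,\Gamma_2,\dots$, with these
properties: the $G_\alpha$ with $\alpha\in\Gamma_n$ are pairwise
disjoint, each $G_\alpha$ lies in a chart of $M$, and
$f(\overline{G_\alpha})$ lies in the domain $V_\alpha$ of a chart of
$N$. After decreasing $\eps$, we may assume that the closed ball with
center $f(x)$ and radius $\eps(x)$ lies in $V_\alpha$ whenever
$x\in G_\alpha$. Choose closed sets $B_\alpha$ covering $M$ and open
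sets $O_\alpha$ with
$B_\alpha\subseteq O_\alpha\subseteq\overline{O_\alpha}\subseteq G_\alpha$.
Let $C_n$ be the union of the $B_\alpha$ with
$\alpha\in\Gamma_1\cup\dots\cup\Gamma_n$, and let $C_0=\emptyset$.

Start with $(f_0,L_0)=(f,L)$. Suppose that $(f_{n-1},L_{n-1})$ is
holonomic near $C_{n-1}$ and that $d(f_{n-1},f)\leq(1-2^{1-n})\eps$.
For each $\alpha\in\Gamma_n$ we have
$f_{n-1}(G_\alpha)\subseteq V_\alpha$ and
$(C_n\cap G_\alpha)\setminus O_\alpha\subseteq C_{n-1}$. So we can
apply Theorem \ref{relative} in charts, with $G=G_\alpha$,
$C=C_n\cap G_\alpha$ and $O=O_\alpha$. We use an error function so
small that the new mapping still takes values in $V_\alpha$ and is
within $2^{-n}\eps$ of $f_{n-1}$. Nothing changes outside the sets
$O_\alpha$, so the results fit together into a formal solution
$(f_n,L_n)$ on $M$ which is holonomic near $C_n$. By local finiteness
this sequence is eventually constant near each point. Its limit is
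holonomic on all of $M$, which proves (a). \qed

\heading{Proof of Proposition \ref{flat}}

Let $P$ be a bounded projection with kernel $H$, and put $Q=P(E)$ and
$\Pi=I-P$. We identify the four-dimensional real space $Q$ with
$\mathbb C^2$, and write $|(q_1,q_2)|=|q_1|+|q_2|$. The next lemma
absorbs an error of rank one, as far as the directions of $H$ are
concerned.

\begin{lem}\label{twist}
Let $L:G\to\cR$ and $u:G\to F$ be continuous, let $\psi:G\to[0,1]$ be
$C^k$, and let $U\supseteq\supp u$ be open. For every $\eta$ there are
a $C^k$ mapping $p:G\to F$ and a continuous $L':G\to\cR$ such that
$\|p\|\leq\eta$, the supports of $p$ and $L'-L$ lie in $U$, and
$$L'(x)z=\bigl(L(x)+u(x)\otimes D\psi(x)+Dp(x)\bigr)z
\qquad(x\in G,\ z\in H).$$
\end{lem}
\begin{proof}
Write $\delta$ for the continuous function $x\mapsto\delta(L(x))$.
Choose $C^k$ cutoffs $\theta,\theta_1$ supported in $U$, with
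$\theta=1$ near $\supp u$ and $\theta_1=1$ on $\supp\theta$. Choose a
$C^k$ mapping $\Lambda:G\to\cL(Q,F)$ with $\|\Lambda P-LP\|<\delta/4$.
Then choose a $C^k$ function $\nu:G\to[1,\infty)$ so large that, at
each $x\in G$:
\begin{itemize}
\item[(i)] if $q\in Q$ and $|q|\leq2/\nu(x)$, then
$\|\Lambda(x)q\|\leq\eta(x)$ and the operator
$z\mapsto(D\Lambda(x)\Pi z)q$ has norm less than $\delta(x)/4$;
\item[(ii)] if $z\in E$ and $\|z\|\leq8\|u(x)\|/\delta(x)$, then
$|Pz|<\nu(x)$.
\end{itemize}
Define $\zeta:G\to Q$ and $p:G\to F$ by
$$\zeta=\frac{\theta}{\nu}\bigl(e^{i\nu^2\psi},\,e^{i\nu^2}\bigr),
\qquad p=\Lambda\zeta.$$
By (i) we have $\|p\|\leq\eta$. Near $\supp u$, keeping only the
angular part of the derivative of each coordinate of $\zeta$, we get
for all $z\in E$
\begin{equation}\label{spiral}
|D\zeta\,z|\geq\frac{|D(\nu^2\psi)z|+|D(\nu^2)z|}{\nu}\geq\nu\,|D\psi\,z|.
\end{equation}
The second inequality holds because
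$\nu^2D\psi=D(\nu^2\psi)-\psi D(\nu^2)$ and $0\leq\psi\leq1$. Note that
no bound on $D\nu$ is needed.

Let $R$ be the field of operators $z\mapsto(D\Lambda\,\Pi z)\zeta$, and
put
$$\widetilde L=L+\theta_1(\Lambda P-LP)+R,\qquad S=I+D\zeta\,\Pi.$$
Then $\|\widetilde L-L\|<\delta/2$, so $\widetilde L$ takes values in
$\cR$. Since $\Pi D\zeta=0$, the operator $S$ is invertible, with
inverse $I-D\zeta\,\Pi$. On $\supp\theta$ the restriction of
$\widetilde L$ to $Q$ is $\Lambda$. Hence, everywhere on $G$,
\begin{equation}\label{onH}
\widetilde LSz=Lz+(D\Lambda\,z)\zeta+\Lambda D\zeta\,z=(L+Dp)z
\qquad(z\in H).
\end{equation}

We claim that there is a continuous $v:G\to E$ with
\begin{equation}\label{lift}
\widetilde Lv=u,\qquad\|v\|\leq8\|u\|/\delta.
\end{equation}
Every operator within $\delta/2$ of $\widetilde L$ is surjective, while
$\widetilde L-y\otimes\widetilde L^*y^*$ is not surjective if
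$y^*(y)=1$. It follows that
$\|\widetilde L^*y^*\|\geq\frac\delta2\|y^*\|$ for all $y^*\in F^*$.
Therefore the image under $\widetilde L$ of the open unit ball contains
the open ball of radius $\delta/2$ \cite[Theorem 4.13]{Rudin}. On the
open set $\{u\neq0\}$ put $y_0=u$ and $a_m=2^{1-m}\|u\|$. Given a
continuous $y_m$ with $\|y_m\|<a_m$, Fact \ref{patch} provides a
continuous $v_m$ with $\|v_m\|<2a_m/\delta$ such that
$y_{m+1}=y_m-\widetilde Lv_m$ satisfies $\|y_{m+1}\|<a_{m+1}$. The sum
$v=\sum_{m\geq0}v_m$, extended by zero, is continuous and satisfies
\eqref{lift}.

Now put $w=S^{-1}v=v-D\zeta\,\Pi v$ and $\pi=D\psi\circ\Pi$. Then
$$Pw=Pv-D\zeta\,\Pi v,\qquad\pi(w)=D\psi\,\Pi v.$$
At a point of $\supp u$ where $Pw=0$, inequality \eqref{spiral} and
condition (ii) give
$$\nu|\pi(w)|\leq|D\zeta\,\Pi v|=|Pv|<\nu.$$
Outside $\supp u$ we have $w=0$. Thus at every point of $G$ either
$w\notin H$ or $|\pi(w)|<1$. In both cases some functional $\xi$
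vanishing on $H$ satisfies
\begin{equation}\label{det}
1+(\pi+\xi)(w)>0.
\end{equation}
This condition is convex in $\xi$ and persists at nearby points. By
Fact \ref{patch} it is satisfied on all of $G$ by a continuous mapping
$\xi:G\to H^\perp$. Define
$$L'=\widetilde LS\bigl(I+w\otimes(\pi+\xi)\bigr)
=\widetilde LS+u\otimes(\pi+\xi).$$
By \eqref{det} the operator $I+w\otimes(\pi+\xi)$ is invertible, so
$L'$ takes values in $\cR$. The required identity on $H$ follows from
\eqref{onH}, and $L'=L$ outside $\supp\theta_1$.
\end{proof}

We now prove the proposition in three steps.

\medskip
\noindent{\bf First step: reduction to errors of rank one.} Let
$V\supseteq K\setminus W$ be an open set on which $(f,L)$ is holonomic,
and put $U_0=V\cup(G\setminus K)$. Each $x\in G\setminus U_0$ lies in
$W$. It is the center of a ball contained in $W$ on which
$$\|f(x)+L(x)(y-x)-f(y)\|<\eps(y)/3,\qquad\|L(x)-L(y)\|<\delta(L(y)).$$
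Apply Stone's theorem to the cover formed by $U_0$ and these balls. For
$i\geq1$ let $U_i$ be the union of those members of the $i$-th disjoint
family which are not contained in $U_0$. Then $(U_i)_{i\geq0}$ is a
locally finite open cover of $G$. For $i\geq1$ we have
$U_i\subseteq W$, and there is a locally affine mapping $f_i:U_i\to F$
with
$$\|f_i-f\|<\eps/3,\qquad\|Df_i-L\|<\delta(L)\qquad\text{on }U_i.$$
Take a $C^k$ partition of unity $(\psi_i)_{i\geq0}$ with
$\supp\psi_i\subseteq U_i$, and put
$$g_0=\psi_0f+\sum_{i\geq1}\psi_if_i,\qquad
L_0=\psi_0L+\sum_{i\geq1}\psi_iDf_i.$$
Then $\|g_0-f\|\leq\eps/3$ and $\|L_0-L\|<\delta(L)$, so $(g_0,L_0)$ is
a formal solution. The open set $V'=V\cup(G\setminus\supp\psi_0)$
contains $K$, and $g_0$ is $C^k$ on it. For $i\geq1$ let $u_i:G\to F$
be continuous, supported in $U_i$, and equal to $f_i-f$ on
$\supp\psi_i$. Since $\sum_{i\geq0}D\psi_i=0$, we have
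\begin{equation}\label{defect}
Dg_0=L_0+\sum_{i\geq1}u_i\otimes D\psi_i\qquad\text{on }V'.
\end{equation}

\medskip
\noindent{\bf Second step: the directions of $H$.} For $i=1,2,\dots$ in
turn, apply Lemma \ref{twist} to $L_{i-1}$, $u_i$, $\psi_i$ and $U_i$,
with $\eta=2^{-i}\eps/3$. Call the results $p_i$ and $L_i$. By local
finiteness,
$$g_\infty=g_0+\sum_{i\geq1}p_i,\qquad L_\infty=\lim_iL_i$$
form a formal solution, $g_\infty$ is $C^k$ on $V'$, and
$\|g_\infty-f\|\leq2\eps/3$. Adding the identities of the lemma and
using \eqref{defect}, we see that $L_\infty(x)-Dg_\infty(x)$ vanishes
on $H$ for all $x\in V'$. In other words,
$$L_\infty-Dg_\infty=BP\quad\text{on }V',
\qquad\text{with }B:V'\to\cL(Q,F)\text{ continuous}.$$
Let $\Sigma$ be the union of the supports of $\psi_i$, $p_i$ and
$L_i-L_{i-1}$ for $i\geq1$. It is closed and contained in $W$. Outside
$\Sigma$ we have $(g_\infty,L_\infty)=(f,L)$ and $\psi_0=1$. Hence
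$V'\setminus\Sigma\subseteq V$, and $B=0$ on $V'\setminus\Sigma$.

\medskip
\noindent{\bf Third step: the remaining four directions.} Choose a
$C^k$ mapping $\widetilde B:V'\to\cL(Q,F)$ with
$\|(\widetilde B-B)P\|<\delta(L_\infty)$. Since $P$ vanishes on $K$,
the open set
$$\{x\in V'\cap W:\|\widetilde B(x)Px\|<\eps(x)/3\}$$
contains the closed set $K\cap\Sigma$. Let $\theta$ be a $C^k$ cutoff
on $G$, supported in this open set and equal to $1$ on $K\cap\Sigma$.
Put
$$g(x)=g_\infty(x)+\theta(x)\widetilde B(x)Px.$$
Then $\|g-f\|\leq\eps$. At each $x\in K$ we have $Px=0$, and either
$\theta(x)=1$ or $B(x)=0$. Therefore
$$Dg-L_\infty=(\theta\widetilde B-B)P=\theta(\widetilde B-B)P
\qquad\text{on }K.$$
It follows that $\|Dg-L_\infty\|<\delta(L_\infty)$ on an open set $V''$
with $K\subseteq V''\subseteq V'$. Take a cutoff $\theta'$ supported in
$V''$ and equal to $1$ near $K$, and put
$$L'=L_\infty+\theta'(Dg-L_\infty).$$
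Then $(g,L')$ is a formal solution which is holonomic near $K$. Since
$Df=L$ on $V'\setminus\Sigma$, it agrees with $(f,L)$ outside the
closed set $\Sigma\cup\supp\theta\subseteq W$. \qed

\heading{Proof of Theorem \ref{avoid}}

The subspaces $H_j$ come from the following standard consequence of the
Josefson-Nissenzweig theorem. That theorem says that the dual of an
infinite-dimensional Banach space contains a weak$^*$ null sequence of
unit vectors \cite[Chapter XII]{Diestel}.

\begin{lem}\label{JN}
There are bounded sequences $(e_j)$ in $E$ and $(e_j^*)$ in $E^*$ such
that $e_j^*(e_j)=1$, $e_i^*(e_j)=0$ for $i\neq j$, and $e_j^*(x)\to0$
for every $x\in E$.
\end{lem}
\begin{proof}
Let $(x_n^*)$ be a weak$^*$ null sequence of unit vectors. Suppose that
$e_i,e_i^*$ have been chosen for $i<j$. Put
$R=\sum_{i<j}e_i\otimes e_i^*$ and $X=\spn\{e_i^*:i<j\}$. Then
$\|x_n^*\circ R\|\to0$. Moreover $\dist(x_n^*,X)>1/3$ for large $n$.
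Otherwise, since $X$ is finite-dimensional, there would be $z^*\in X$
and a subsequence along which $\limsup\|x_n^*-z^*\|\leq1/3$. Weak$^*$
lower semicontinuity of the norm would give $\|z^*\|\leq1/3$,
contradicting $\|x_n^*\|=1$.

Now $\dist(x_n^*,X)$ is the norm of the restriction of $x_n^*$ to
$\ker R$. So we can choose $n\geq j$ and $e_j\in\ker R$ with
$\|x_n^*\circ R\|\leq1/j$, $\|e_j\|\leq3$ and $x_n^*(e_j)=1$. Put
$e_j^*=x_n^*\circ(I-R)$.
\end{proof}

Define
$$P_j=\sum_{l=4j-3}^{4j}e_l\otimes e_l^*,\qquad H_j=\ker P_j,\qquad
Y_n=\spn\{e_1,\dots,e_{4n}\}.$$
The projections $P_j$ are uniformly bounded, tend to zero pointwise,
and satisfy $P_iP_j=0$ for $i\neq j$. Let $Y_\infty=\bigcup_nY_n$, and
let $Y$ be its closure. The next lemma provides a nonlinear projection
onto $Y$ which is adapted to the $H_j$.

\begin{lem}\label{section}
There is a continuous mapping $t:E\to Y$ such that $t(x+y)=t(x)+y$ for
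all $x\in E$ and $y\in Y$, and
$t^{-1}(Y_\infty)\subseteq\bigcup_jH_j$.
\end{lem}
\begin{proof}
By the Bartle-Graves theorem \cite{BG}, the quotient map $q:E\to E/Y$
has a continuous right inverse $s_0$. Relabel the projections $P_j$ as
a double sequence $(P_{i,j})_{i,j\geq1}$. They are uniformly bounded
and tend to zero pointwise, so Fact \ref{patch} gives continuous
functions $\nu_i:E/Y\to[1,\infty)$ such that
$$\|P_{i,j}s_0(z)\|\leq2^{-i}\qquad\text{whenever }j\geq\nu_i(z).$$
Let $\kappa:\R\to[0,1]$ be continuous, equal to $1$ on $[1,2]$ and to
$0$ outside $(0,3)$. Put
$$s(z)=s_0(z)-\sum_{i\geq1}\sum_{j\geq1}\kappa(j-\nu_i(z))\,P_{i,j}s_0(z).$$
The $i$-th inner sum is locally finite. At each point it has at most
three nonzero terms, each of norm at most $2^{-i}$. Hence $s$ is a
continuous right inverse of $q$. For every $z$ and $i$ there is an
integer $j\in[\nu_i(z)+1,\nu_i(z)+2]$, and for this $j$ we have
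$P_{i,j}s(z)=0$.

Put $t(x)=x-s(qx)$. Clearly $t(x)\in Y$ and $t(x+y)=t(x)+y$ for
$y\in Y$. If $t(x)\in Y_n$, choose $i$ so that all the $P_{i,j}$ vanish
on $Y_n$, and then $j$ so that $P_{i,j}s(qx)=0$. Then $P_{i,j}x=0$.
\end{proof}

Let $G$, $Z$, $O$ and $\eta$ be as in the theorem. We may assume that
$Z\neq\emptyset$. For $x\in E$ put
$$d_n(x)=\dist(t(x),Y_n),\qquad\Delta(x)=\dist(x,Z).$$
The functions $d_n$ are continuous and decrease pointwise to zero. On
each coset of $Y$ they are convex and $1$-Lipschitz. By Lemma
\ref{section}, $d_n$ and $\Delta$ have no common zero in $G$.

Let $\widetilde\eta$ be equal to
$\min\{1,\eta,\frac12(\Delta+\dist(\cdot,G\setminus O))\}$ on $G$ and
to zero elsewhere, and put
$r(x)=\inf_{y\in E}(\widetilde\eta(y)+\|x-y\|)$. Then $r$ is
$1$-Lipschitz, and
\begin{equation}\label{r}
0<r\leq\min\{1,\eta,\dist(\cdot,E\setminus G)\}\ \text{ on }G,
\qquad r<\Delta\ \text{ on }G\setminus O.
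\end{equation}
We will push the points of $G$ toward the sets $\{d_n=0\}$, for
$n=1,2,\dots$ in turn. The distance travelled at the $n$-th stage will
be at most twice the decrease of $d_n$, so that the total displacement
is bounded by a telescoping sum.

\medskip
\noindent{\bf First step: the vector fields.} Put
\begin{align*}
C_n&=\{x\in G:\Delta(x)\leq3d_n(x)\text{ and }5d_n(x)\leq r(x)\},\\
\Omega_n&=\{x\in G:\Delta(x)<4d_n(x)<r(x)\}.
\end{align*}
On the closed set $C_n$ we have $d_n>0$, so $C_n$ is contained in the
open set $\Omega_n$. For $y\in Y$ let $d_n'(x;y)$ be the one-sided
directional derivative of $d_n$. By convexity it exists, is sublinear
in $y$, and is at most $d_n(x+y)-d_n(x)$.

Let $x\in C_n$. The vector $y$ from $t(x)$ to a nearest point of $Y_n$
satisfies $d_n(x+y)-d_n(x)=-\|y\|<0$. By density and continuity there
are a nonzero $y_x\in Y_\infty$ and an open neighborhood
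$U_x\subseteq\Omega_n$ of $x$ such that
$d_n(x'+y_x)-d_n(x')<-\|y_x\|/2$ for $x'\in U_x$. Thus
$w_x=2y_x/\|y_x\|$ satisfies $d_n'(x';w_x)\leq-1$ on $U_x$.

Take a $C^k$ partition of unity subordinate to the cover of $G$ formed
by the sets $U_x$ and $G\setminus C_n$. Discard the functions supported
in $G\setminus C_n$. To each remaining function $\chi_\alpha$ assign a
point $x_\alpha$ with $\supp\chi_\alpha\subseteq U_{x_\alpha}$, and put
$$X_n=\sum_\alpha\chi_\alpha w_{x_\alpha},\qquad b_n=\sum_\alpha\chi_\alpha.$$
Then $X_n:G\to Y$ is $C^k$ and vanishes outside $\Omega_n$. Also
$b_n=1$ on $C_n$, and
\begin{equation}\label{descent}
d_n'(x;X_n(x))\leq-b_n(x)\leq-\tfrac12\|X_n(x)\|\qquad(x\in G).
\end{equation}

An integral curve $\gamma$ of $X_n$ stays in one coset of $Y$, on which
$d_n$ is Lipschitz. So the right derivative of $d_n\circ\gamma$ is
$d_n'(\gamma;\gamma')$. By \eqref{descent}, the length of any arc of
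$\gamma$ is at most twice the decrease of $d_n$ along it. A curve
starting outside $\Omega_n$ is constant. A curve starting at
$x\in\Omega_n$ has forward length at most $2d_n(x)<r(x)/2$. By
\eqref{r} it therefore converges to a point of $G$ at the right end of
its interval of existence, and so it exists for all positive times.
Consequently the time-one map $\varphi_n$ of $X_n$ is a $C^k$
diffeomorphism from $G$ onto an open subset of $G$. So is
$h_n=\varphi_n\circ\dots\circ\varphi_1$.

\medskip
\noindent{\bf Second step: the limit exists and is close to the
identity.} Fix $x\in G$. Let $\gamma:[0,\infty)\to G$ start at $x$ and
follow $X_n$ during $[n-1,n]$, so that $\gamma(n)=h_n(x)$. Put
$\rho(\tau)=d_n(\gamma(\tau))$ for $\tau\in[n-1,n)$. Since
$d_{n+1}\leq d_n$, the function $\rho$ is nonincreasing, and
\begin{equation}\label{length}
\operatorname{length}\bigl(\gamma|_{[\sigma,\tau]}\bigr)
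\leq2\bigl(\rho(\sigma)-\rho(\tau)\bigr)\qquad(0\leq\sigma\leq\tau).
\end{equation}
Hence $h(x)=\lim_{\tau\to\infty}\gamma(\tau)$ exists and lies in $x+Y$.
If $\gamma$ is not constant, let $n$ be the first stage at which it
moves. Then $x\in\Omega_n$, so $\Delta(x)<r(x)$ and the total length of
$\gamma$ is at most $2d_n(x)<r(x)/2$. In all cases, therefore,
$$h(x)\in G,\qquad\|h(x)-x\|\leq\eta(x),\qquad r\circ\gamma\geq r(x)/2.$$
Moreover $h$ is the identity on the open set
$\{x\in G:r(x)<\Delta(x)\}$, which contains $G\setminus O$.

\medskip
\noindent{\bf Third step: the limit avoids $Z$ and is reached in finite
time.} For $\tau\in[n-1,n)$ we have
$\rho(\tau)\leq d_n(h(x))+\|\gamma(\tau)-h(x)\|$. So $\rho(\tau)\to0$.
Choose $n$ such that $5\rho<r(x)/2$ on $[n-1,n)$. On this interval
$5\rho<r\circ\gamma$ and $\rho<1/10$. The curve cannot stay in $C_n$
throughout the interval, since by \eqref{descent} the function $\rho$
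would then decrease at rate at least $1$. Hence
$\Delta(\gamma(\sigma))>3\rho(\sigma)$ for some $\sigma$. By
\eqref{length},
$$\Delta(h(x))\geq\Delta(\gamma(\sigma))-2\rho(\sigma)>0.$$
Thus $h(x)\notin Z$.

Since $\rho(m)\to0$ and $\Delta(h_m(x))\to\Delta(h(x))>0$, there is an
$m$ for which
$$4d_{m+1}(h_m(x'))<\Delta(h_m(x'))$$
holds at $x'=x$, and hence for all $x'$ near $x$. For these $x'$ the
point $h_m(x')$ lies outside $\Omega_l$ for every $l>m$, so it never
moves again. Therefore $h=h_m$ near $x$, and $h$ is a $C^k$ local
diffeomorphism. Finally $h$ is injective, because at any two given
points it agrees with $h_m$ for all large $m$. \qed

\heading{Proof of Theorem \ref{analytic}}

We use the following results of Wang \cite[Section 4, Theorem 1.3 and
Corollary 1.4]{Wang}.
\begin{itemize}
\item[(W1)] A Banach space with a separating polynomial admits a
polynomial mapping into a Hilbert space which is a topological
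embedding.
\item[(W2)] Let $b$ be a $C^1$ mapping from an open subset of any
Hilbert space into any Banach space. For every continuous $\eta>0$
there is a real-analytic $\widehat b$ with $\|\widehat b-b\|<\eta$ and
$\|D\widehat b-Db\|<\eta$ everywhere.
\end{itemize}
We will show that our construction yields a mapping to which (W2) can
be applied.

Let $J_0:E\to\cH_0$ be an embedding as in (W1), of degree $m$. Take
$(e_i)$ from Lemma \ref{JN}, put $a_i=2^{-i}e_i$, and define
$$J(x)=\bigl(D^lJ_0(x)(a_{i_1},\dots,a_{i_l})\bigr)_{0\leq l\leq m,\ i_1,\dots,i_l\geq1}.$$
This is a continuous polynomial from $E$ into an $\ell_2$-sum $\cH$ of
copies of $\cH_0$. It is a topological embedding, since $J_0$ is one of
its coordinates. We have $DJ(x)a_i=\Xi(a_i)J(x)$, where $\Xi(a_i)$ is
the bounded operator on $\cH$ which places the coordinate
$(i_1,\dots,i_l,i)$ in position $(i_1,\dots,i_l)$ for $l<m$, and zero
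in the positions with $l=m$. Extend $\Xi$ linearly to $Y_\infty$.
Integrating along a segment gives
\begin{equation}\label{translate}
J(x+y)=\exp(\Xi(y))J(x)\qquad(x\in E,\ y\in Y_\infty).
\end{equation}

Call a mapping on an open subset of $E$ {\em $J$-smooth} if it is
locally of the form $b\circ J$, with $b$ of class $C^\infty$ on an open
subset of $\cH$. Call an $F$-valued mapping {\em tame} if it is locally
of the form $x\mapsto b(x)+A(x)x$, where $b$ and $A$ are $J$-smooth
with values in $F$ and $\cL(E,F)$. Affine mappings are tame. Sums of
tame mappings are tame, and so are their products with $J$-smooth real
functions.

Hilbert spaces have $C^\infty$ partitions of unity \cite{Tor}. Every
open cover of an open subset of $E$ is the preimage under $J$ of a
family of open subsets of $\cH$. Hence it has a subordinate partition
of unity pulled back by $J$. Repeat the proof of Theorem \ref{main}
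with $k=\infty$, using only such partitions, and adding to the
definition of ``holonomic'' the requirement that $f$ be tame. All the
smooth auxiliary mappings given by Fact \ref{patch} are now $J$-smooth.
There are two things to check.

First, in Proposition \ref{flat} the mapping
$$g(x)=\psi_0(x)f(x)+\sum_{i\geq1}\psi_i(x)f_i(x)+\sum_{i\geq1}p_i(x)
+\theta(x)\widetilde B(x)Px$$
is tame on $V'$. Indeed, $f$ is tame on $V$, the $f_i$ are locally
affine, and each $p_i$ is a smooth expression in $J$-smooth mappings.

Second, in Theorem \ref{relative} composition with $h$ must preserve
tameness. Locally $h$ is a finite composition of the maps $\varphi_n$,
so it suffices to consider one of them. We have
$X_n=\widetilde X\circ J$, where $\widetilde X$ is a locally finite
combination of vectors of $Y_\infty$, with $C^\infty$ coefficients, on
an open set $\cU\subseteq\cH$ with $J^{-1}(\cU)=G$. Fix $x_0\in G$. The
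image under $J$ of its trajectory during $[0,1]$ is compact. On a
neighborhood of this image, $\widetilde X$ takes values in a single
$Y_l$. Restrict $\widetilde X$ to that neighborhood, and consider the
differential equation in $Y_l$
$$y'=\widetilde X\bigl(\exp(\Xi(y))z\bigr),\qquad y(0)=0,$$
with parameter $z\in\cH$. By \eqref{translate}, for $z=J(x)$ it says
that $x+y(\cdot)$ is an integral curve of $X_n$. So it has a solution
on $[0,1]$ for $z=J(x_0)$, hence for all nearby $z$, and
$\beta(z)=y(1)$ is of class $C^\infty$. Near $x_0$ we get
$$\varphi_n(x)=x+\beta(J(x)),\qquad
J(\varphi_n(x))=\exp\bigl(\Xi(\beta(J(x)))\bigr)J(x).$$
These formulas show that composition with $\varphi_n$ preserves both
$J$-smooth and tame mappings.

We thus obtain a tame $g:U\to F$ with $\|g-f\|\leq\eps/2$ and
$Dg(x)\in\cR$ for all $x\in U$. Put
$$\mu(x)=\frac{\min\{\eps(x),\delta(Dg(x))\}}{2(1+\|x\|)(1+\|DJ(x)\|)}.$$
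Cover $U$ by sets $J^{-1}(\cU_\alpha)\subseteq U$, with $\cU_\alpha$
open in $\cH$, on each of which $\mu$ is bounded below by a constant
$c_\alpha>0$ and $g(x)=b_\alpha(J(x))+A_\alpha(J(x))x$, with
$b_\alpha,A_\alpha$ of class $C^\infty$ on $\cU_\alpha$. Patch the
$b_\alpha$, $A_\alpha$ and $c_\alpha$ by one smooth partition of unity
on $\bigcup_\alpha\cU_\alpha$. This gives smooth mappings $b$, $A$ and
a function $\eta>0$ on that set such that
$$g(x)=b(J(x))+A(J(x))x,\qquad\eta(J(x))\leq\mu(x)\qquad(x\in U).$$
Apply (W2) to $b$ and to $A$ with this $\eta$, and put
$\widehat g(x)=\widehat b(J(x))+\widehat A(J(x))x$. This mapping is
real-analytic, and
\begin{align*}
\|\widehat g(x)-g(x)\|&\leq\mu(x)(1+\|x\|)\leq\eps(x)/2,\\
\|D\widehat g(x)-Dg(x)\|&\leq\mu(x)\bigl(1+(1+\|x\|)\|DJ(x)\|\bigr)<\delta(Dg(x)).
\end{align*}
Hence $\|\widehat g-f\|\leq\eps$ and $D\widehat g(x)\in\cR$ for every
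$x\in U$. \qed

\end{document}
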